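\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\musc}{\mu_{\mathrm{sc}}}
\newcommand{\Itree}{I_{\mathrm{tree}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\rg}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\KL}{KL}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}

\title{Asymptotic Freeness over the Diagonal and Large Deviations for Sparse Random Matrices With Any Diverging Mean Degree}
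\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the spectral measure of the Erd\H{o}s-R\'enyi graph $G(n,p)$ satisfies a large deviation principle with speed $n^2p$ whenever $np\to\infty$ and $p\to0$. This fills the gap between the theorem of Bordenave and Caputo for constant $np$ and that of Augeri for $np\gg\log n$. The result holds for all edge weights with lighter than Gaussian tails. For Gaussian tails we obtain two different rate functions, one for $np\ll\log n$ and one for $np\gg\log n$, and we find a similar transition for stretched exponential tails. The main tool is a subordination formula which is uniform in an additive deformation and fails with probability at most $\exp(-cn^2p\log(1/p))$.
\end{abstract}

\textbf{AMS 2020 Classification Subject.} 60B20, 60F10, 05C80, 46L54.\\

\textbf{Key words.} Sparse random matrices; Large deviations; Erd\H{o}s-R\'enyi graph; Spectral measure; Dyson equation; Random lifts.

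\tableofcontents

\section{Introduction}

We write $\Sym_n$ for the set of real symmetric $n\times n$ matrices, $J_n$ for the all-ones matrix, $\circ$ for the entrywise product and $\|\cdot\|$ for the operator norm. If $M\in\Sym_n$ and $H\subset[n]=\{1,\dots,n\}$, then $M^H$ is obtained by setting to zero the rows and columns indexed by $H$. For $x\in\C^n$, $|x|$ is the Euclidean norm, $\|x\|_1=\frac1n\sum_i|x_i|$, and $\Diag(x)$ is the diagonal matrix with entries $x_i$. The vector of diagonal entries of a matrix $G$ is $\diag(G)$.

\subsection{Large deviation results for spectral measures}

Let $\mu_M$ be the empirical distribution of the eigenvalues of $M\in\Sym_n$. For a probability measure $\mu$ on $\R$, let $G_\mu(z)=\int(z-x)^{-1}d\mu(x)$ and $m_\alpha(\mu)=\int|x|^\alpha d\mu(x)$. Large deviation principles (LDP, see \cite{DZ}) will refer to the weak topology, which is metrized by
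\[
\rho(\mu,\nu)=\sup_{\Imag z\ge4}|G_\mu(z)-G_\nu(z)| .
\]

For Gaussian Wigner matrices, the spectral measure satisfies an LDP with speed $n^2$ by a theorem of Ben Arous and Guionnet \cite{BAG}. Few results are available without a formula for the joint law of the eigenvalues. Bordenave and Caputo \cite{BC} treated Wigner matrices with tails $e^{-at^\alpha}$, $\alpha<2$, and Groux \cite{G} treated the corresponding sample covariance matrices. A recent account can be found in \cite{Han}.

This paper concerns sparse matrices. Let $A$ be a real random variable with $\E A^2=1$, not necessarily centred. Let $(A_{ij})_{i<j}$ be copies of $A$ and $(\xi_{ij})_{i<j}$ be Bernoulli variables with parameter $p=p_n$, all independent. We define $X\in\Sym_n$ by
\begin{equation}\label{model}
X_{ii}=0,\qquad X_{ij}=\frac{\xi_{ij}A_{ij}}{\sqrt d}\quad(i<j),\qquad d=np .
\end{equation}
The choice $A=1$ gives the adjacency matrix of $G(n,p)$, and a Gaussian $A$ gives the diluted GOE. We assume that
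\begin{equation}\label{range}
d\to\infty\qquad\text{and}\qquad p\to0 .
\end{equation}
In this range $\mu_X$ converges to the semicircular law $\musc$.

Large deviations of $\mu_X$ are known in two situations. For $G(n,p)$ with constant $d$, an LDP with speed $n$ follows from the work of Bordenave and Caputo on neighbourhood distributions \cite{BC2}. For $\log n\ll d\ll n$, Augeri \cite{A} proved an LDP with speed $nd$ when $A$ is bounded and centred, and also for $G(n,p)$. Hers is the closest work to ours. These results leave two questions open.
\begin{itemize}
\item Does an LDP hold for $1\ll d\lesssim\log n$?
\item What happens for unbounded weights, in particular Gaussian ones?
\end{itemize}
Unbounded weights have been studied for the largest eigenvalue, see \cite{GN,AB}, but to our knowledge not for the spectral measure. We will use the following classes.

\begin{Definition}
For $\alpha\in(0,2]$ and $a\in(0,\infty]$, we write $A\in\mathcal T_\alpha(a)$ if both $-t^{-\alpha}\log\PR(A\ge t)$ and $-t^{-\alpha}\log\PR(A\le-t)$ tend to $a$ as $t\to\infty$.
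\end{Definition}

Thus $A\in\mathcal T_2(\infty)$ means that $\E e^{\theta A^2}<\infty$ for every $\theta$. This includes all bounded variables.

\subsection{Deformed models with a variance profile}

A \emph{profile} of size $k$ is a pair $(M,S)$ in $\Sym_k$ such that $S$ has nonnegative entries. For $\Imag z>0$ and $x\in\C^k$ with all $\Imag x_i\le0$, we set
\[
\Phi_z^{M,S}(x)=\diag\big((z-M-\Diag(Sx))^{-1}\big).
\]
The inverse has norm at most $1/\Imag z$.

\begin{Theorem}[see \cite{HRS,Sh,AEKN}]\label{dyson}
The equation
\begin{equation}\label{subord}
g=\Phi_z^{M,S}(g)
\end{equation}
has a unique solution $g(z)$, and $\frac1k\sum_ig_i(z)$ is the Stieltjes transform of a probability measure $\upsilon(M,S)$. This measure is the limit in probability of $\mu_{M\otimes I_N+W_N}$ as $N\to\infty$. Here $W_N\in\Sym_{kN}$ has independent centred Gaussian entries up to symmetry, with variance $S_{ij}/N$ in the block $(i,j)$.
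\end{Theorem}

Expanding (\ref{subord}) at infinity gives $m_2(\upsilon(M,S))=\frac1k(\Tr M^2+\sum_{i,j}S_{ij})$. When $S=J_k/k$, (\ref{subord}) is the usual subordination formula and $\upsilon(M,S)=\mu_M\boxplus\musc$. In general it expresses freeness with amalgamation over the diagonal matrices.

We say that a profile is \emph{loopless} if $\diag(M)=0$. Its \emph{girth} is then the length of the shortest cycle in the graph with edges $\{ij:M_{ij}\neq0\}$, and is infinite for a forest.

\subsection{Main results}

We start from the method of \cite{BC,G}. There one conditions on the large entries and treats them as a deterministic deformation. A subordination estimate, uniform in that deformation, then shows that the spectral measure is exponentially equivalent to a function of a simpler object.

At speed $nd$ the small entries of (\ref{model}) can deviate too, so their contribution cannot be replaced by its average. Our first result says that they act only through their squares.

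\begin{Theorem}\label{thm1}
Let $\kappa,K\ge1$ and $\delta>0$. There exist $c,p_0,d_0>0$ such that the following holds when $p\le p_0$ and $d=np\ge d_0$. Let $Y\in\Sym_n$ have zero diagonal and independent entries above it, with
\[
|Y_{ij}|\le\kappa/\sqrt d\qquad\text{and}\qquad\PR(Y_{ij}\ne0)\le p .
\]
Then for every deterministic $M\in\Sym_n$ with $\Tr M^2\le Kn$,
\[
\PR\Big(\Tr Y^2\le Kn,\ \ \rho\big(\mu_{M+Y},\upsilon(M,Y\circ Y)\big)>\delta\Big)\le e^{-cnd\log(1/p)} .
\]
\end{Theorem}

For $M=0$ and $d\gg\log n$, the observation that deviations are governed by equation (\ref{subord}) with the squared entries as a profile is due to Augeri \cite{A}. What is new here is the deformation, the absence of a logarithmic condition on $d$, and the exponent. The following consequence shows that this exponent is optimal.

\begin{Corollary}\label{regular}
Let $R$ be the adjacency matrix of a uniform $d$-regular graph on $n$ vertices, with $d\to\infty$ and $d=o(n)$. For every small enough $\delta>0$,
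\[
-\log\PR\big(\rho(\mu_{R/\sqrt d},\musc)>\delta\big)\asymp nd\log(n/d).
\]
\end{Corollary}

We now define the rate functions. For $A\in\mathcal T_2(a)$, let
\[
\Lambda(\theta)=\E e^{\theta A^2}-1,\qquad h(w)=\sup_{\theta\in\R}\,(\theta w-\Lambda(\theta))\quad(w\ge0).
\]
For $G(n,p)$ we have $h(w)=w\log w-w+1$. The \emph{cost} of a loopless profile of size $k$ is
\[
\HH(M,S)=\frac1{2k^2}\sum_{i,j=1}^kh(kS_{ij})+\frac a{2k}\Tr M^2 ,
\]
with the convention $\infty\cdot0=0$. Taking infima over loopless profiles of all sizes, we set
\begin{align*}
I(\mu)&=\sup_{\delta>0}\ \inf\{\HH(M,S):\rho(\upsilon(M,S),\mu)<\delta\},\\
\Itree(\mu)&=\sup_{\delta>0,\ \gamma\ge3}\ \inf\{\HH(M,S):\rho(\upsilon(M,S),\mu)<\delta,\ \text{girth}>\gamma\}.
\end{align*}
If $a=\infty$, only $M=0$ has finite cost, and $I=\Itree$.

\begin{Theorem}\label{thm2}
Assume (\ref{range}) and let $A\in\mathcal T_2(a)$. Then $\mu_X$ satisfies the LDP with speed $nd=n^2p$ and good rate function
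\begin{itemize}
\item[(i)] $I$, if $a=\infty$, with no further condition on $d$;
\item[(ii)] $I$, if $a<\infty$ and $d\gg\log n$;
\item[(iii)] $\Itree$, if $a<\infty$ and $d\ll\log n$.
\end{itemize}
For $a<\infty$ the two functions differ: $\Itree$ is infinite at every non-symmetric measure, and $I$ is not.
\end{Theorem}

Part (i) settles the case of $G(n,p)$ in the whole range (\ref{range}). For the weights considered in \cite{A}, $I$ coincides with Augeri's function, by uniqueness of the rate function. So the threshold $\log n$ plays no role for light tails, but it is a true transition for Gaussian ones. For standard Gaussian $A$ one finds $h(w)=1+\frac w2-\frac32w^{1/3}$, and the cost becomes
\[
\HH(M,S)=\frac14m_2(\upsilon(M,S))+\frac12-\frac3{4k^2}\sum_{i,j}(kS_{ij})^{1/3}.
\]

For heavier tails the speed is smaller and only the deformation deviates. For $M\in\Sym_k$ with zero diagonal, let $\HH_\alpha(M)=\frac a{2k}\sum_{i,j}|M_{ij}|^\alpha$.

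\begin{Theorem}\label{thm3}
Assume (\ref{range}) and let $A\in\mathcal T_\alpha(a)$ with $\alpha<2$ and $a<\infty$. Then $\mu_X$ satisfies the LDP with speed $nd^{\alpha/2}$ and good rate function $\mu\mapsto\inf\{\Psi(\nu):\mu=\nu\boxplus\musc\}$ in the following two cases.
\begin{itemize}
\item[(i)] If $d^{\alpha/2}\gg\log n$, then $\Psi(\nu)=\sup_{\delta>0}\inf\{\HH_\alpha(M):\rho(\mu_M,\nu)<\delta\}$.
\item[(ii)] If $d^{\alpha/2}\ll\log n$, then $\Psi(\nu)=\frac a2m_\alpha(\nu)$ for symmetric $\nu$, and $\Psi(\nu)=\infty$ otherwise.
\end{itemize}
\end{Theorem}

We do not obtain an LDP when $a<\infty$ and $d^{\alpha/2}\asymp\log n$. For $\alpha=2$, our proof gives in that window the upper bound with $I$ and the lower bound with $\Itree$. The dense case, where $p$ is fixed, is also outside our scope.

Section \ref{sec2} contains the proofs of Theorem \ref{thm1} and Corollary \ref{regular}. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec3}. Appendix \ref{appA} gives a concentration bound for sparse vectors, and Appendix \ref{appB} collects deterministic estimates.

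\section{Asymptotic freeness}\label{sec2}

In this section $Y$ is as in Theorem \ref{thm1}, $y_i=Ye_i$ is its $i$-th column, and
\[
\ell=d\log(1/p).
\]
The theorem reduces to an estimate at one point $z$.

\begin{Proposition}[Bound in the subordination formula]\label{pointwise}
Let $\kappa,T\ge1$, $\delta>0$ and $\Imag z\ge2\sqrt T$. There exist $c,p_0,d_0>0$ such that, for $p\le p_0$, $d\ge d_0$ and every $M\in\Sym_n$ with $\|M\|\le\sqrt T$, the vector $x=\diag((z-M-Y)^{-1})$ satisfies
\[
\PR\Big(\max_i|y_i|^2\le T,\ \ \|x-\Phi_z^{M,Y\circ Y}(x)\|_1>\delta\Big)\le e^{-cn\ell}.
\]
\end{Proposition}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}
Let $T=\max(1,12K/\delta)$. Let $M'$ be obtained from $M$ by replacing with $0$ the eigenvalues outside $[-\sqrt T,\sqrt T]$, and let $H=\{i:|y_i|^2>T\}$. When $\Tr Y^2\le Kn$, both $\rg(M-M')$ and $|H|$ are at most $Kn/T$. By (\ref{rankHW}) and Lemma \ref{tools} (i), replacing $(M,Y)$ with $(M',Y^H)$ moves each of the two measures in the statement by at most $3K/T\le\delta/4$. The new measures have second moment at most $4K$.

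Let $\ZZ$ and $\delta'$ be given by Lemma \ref{tools} (iii) for $(4K,2\sqrt T,\delta/2)$. For each fixed set $H$, the matrix $Y^H$ satisfies the same hypotheses as $Y$. We apply Proposition \ref{pointwise} with accuracy $\delta'/2$ to all $z\in\ZZ$ and all $2^n$ sets $H$, and then Lemma \ref{tools} (ii). The probability in the theorem is therefore at most $2^n|\ZZ|e^{-cn\ell}$. This is enough, since $\ell$ can be assumed large.
\end{proof}

\subsection{Proof of Proposition \ref{pointwise}}

The usual argument removes one row of $Y$ and applies concentration to it. The resulting errors are dependent from row to row, while we need a probability which is exponentially small in the number of rows. We will therefore remove a whole set $B$ of rows, which makes the errors independent. We can afford to do so for all sets $B$ at once. A deterministic average over $B$ then brings us back to a single row.

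\begin{proof}
We denote by $C$ constants depending only on $\kappa,T,z$. Let $\eps\in(0,1)$, to be chosen at the end. For $B\subset[n]$, let
\[
G^B=(z-M-Y^B)^{-1},\qquad G=G^\emptyset,\qquad G^i=G^{\{i\}},\qquad Y^i=Y^{\{i\}} .
\]
These resolvents are complex symmetric, with norm at most $1$. Let $t=(t_1,\dots,t_n)$ be a family of vectors in the unit ball of $\C^n$. For $i\in B$, let $y$ be the vector $y_i$ with its coordinates in $B$ set to zero, and put
\[
r_i(B,t)=\max\Big(|y^tG^Be_i|,\ |y^tG^Bt_i|,\ \Big|y^tG^By-\sum_jy(j)^2G^B_{jj}\Big|\Big).
\]
Since $Y_{ii}=0$, we have $y=y_i$ when $B=\{i\}$.

Fix a finite $\eps$-net of the half-disc $\{s:|s|\le T,\ \Imag s\le0\}$. Let $\mathcal F$ be the set of families
\begin{equation}\label{test}
t_i=D\,(z-M-\Diag(\tilde\sigma))^{-1}e_i,
\end{equation}
where $\tilde\sigma$ has its coordinates in the net and $D$ is diagonal with entries in $\{\pm1,\pm\mathrm i\}$. This set is deterministic, and $|\mathcal F|\le(C/\eps)^{2n}$.\\

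\noindent\textbf{First step: Removing many rows.}
Fix $B$ and $t$. Call $i\in B$ \emph{bad} if $|y|^2\le T$ and $r_i(B,t)>\sqrt\eps$. The vectors $y$ attached to different $i\in B$ involve disjoint sets of entries, none of which appears in $Y^B$. Hence, given $Y^B$, the indices are bad independently. By Lemma \ref{conc}, each is bad with probability at most $3e^{-c_1\ell}$, where $c_1=c_1(\kappa,T,\eps)$.

The probability that some pair $(B,t)$ with $t\in\mathcal F$ has at least $\eps^{3/2}n$ bad indices is thus at most
\[
4^n|\mathcal F|\,(3e^{-c_1\ell})^{\eps^{3/2}n}\le e^{-cn\ell}
\]
for $\ell$ large. From now on we fix a realization of $Y$ outside this event, with $\max_i|y_i|^2\le T$.\\

\noindent\textbf{Second step: Averaging over the removed set.}
Let $B$ contain each index independently with probability $\eps$. Fix $i$, and let $\E_i$ be the expectation over $B$ conditioned on $i\in B$. Let $P$ be the coordinate projection onto $B\setminus\{i\}$. Then
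\[
G^i-G^B=G^B(Y^i-Y^B)G^i,\qquad Y^i-Y^B=PY^i+(1-P)Y^iP .
\]
For a vector $u$ not depending on $B$, we have
\[
\E_i|PY^iu|^2\le\eps|Y^iu|^2,\qquad
\E_i|Y^iPu|^2\le\eps^2|Y^iu|^2+\eps\sum_k|u_k|^2|y_k|^2 .
\]
Take $u=G^iw$. We have no bound on $\|Y^i\|$, but $Y^iu=(z-M)u-w$ has norm at most $C|w|$. Therefore
\begin{equation}\label{average}
\E_i|(G^i-G^B)w|\le C\sqrt\eps\,|w|
\end{equation}
for every fixed $w$. We use (\ref{average}) with $w=y_i$ and with $w=e_j$. Together with $\E_i|Py_i|^2\le\eps T$ and $\sum_jY_{ij}^2\le T$, it gives
\[
r_i(\{i\},t)\le\E_i\,r_i(B,t)+C\sqrt\eps .
\]
Moreover $r_i(B,t)\le C$, so the first step gives $\sum_{i\in B}r_i(B,t)\le\sqrt\eps|B|+C\eps^{3/2}n$ for every $B$. Since $\sum_i\E_ir_i(B,t)=\eps^{-1}\E_B\sum_{i\in B}r_i(B,t)$, we obtain
\begin{equation}\label{onerow}
\frac1n\sum_{i=1}^nr_i(\{i\},t)\le C\sqrt\eps\qquad\text{for all }t\in\mathcal F .
\end{equation}

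\noindent\textbf{Third step: Closing the equation.}
The identity $G=G^i+G^i(e_iy_i^t+y_ie_i^t)G$ yields
\[
y_i^tGt_i=y_i^tG^it_i+(y_i^tG^ie_i)(y_i^tGt_i)+(y_i^tG^iy_i)(e_i^tGt_i).
\]
It also shows that $G-G^i$ has trace norm at most $C$. Setting $\sigma=(Y\circ Y)x$, we deduce
\[
\Big|\sigma_i-\sum_jY_{ij}^2G^i_{jj}\Big|\le\frac{\kappa^2}d\sum_j|G_{jj}-G^i_{jj}|\le\frac Cd ,
\]
and consequently
\begin{equation}\label{rowid}
|(y_i-\sigma_ie_i)^tGt_i|\le C\big(r_i(\{i\},t)+1/d\big).
\end{equation}

Each $\sigma_i$ lies in the half-disc. Choose $\tilde\sigma_i$ in the net within $\eps$ of $\sigma_i$, and let $R=(z-M-\Diag(\tilde\sigma))^{-1}$. Choose $D$ so that the real part of $D_{ii}(G-R)_{ii}$ is at least $|(G-R)_{ii}|/2$ for every $i$, and let $t$ be given by (\ref{test}). Since $G-R=R(Y-\Diag(\tilde\sigma))G$,
\[
\|x-\diag(R)\|_1\le\frac2n|\Tr D(G-R)|=\frac2n\Big|\sum_i(y_i-\tilde\sigma_ie_i)^tGt_i\Big| .
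\]
By (\ref{onerow}) and (\ref{rowid}), this is at most $C(\sqrt\eps+1/d)$. Finally, (\ref{lipschitz}) gives $\|\diag(R)-\Phi_z^{M,Y\circ Y}(x)\|_1\le\eps$. It remains to take $\eps$ small and $d_0$ large.
\end{proof}

\subsection{Two consequences}

\begin{proof}[Proof of Corollary \ref{regular}]
The uniform regular graph is $G(n,d/n)$ conditioned to be $d$-regular. This event has probability at least $e^{-O(n\sqrt d)}$, see \cite{TVW}. On it, $X\circ X$ has all its row sums equal to $1$. So the constant vector with value $G_{\musc}(z)$ solves (\ref{subord}), and $\upsilon(0,X\circ X)=\musc$. Theorem \ref{thm1} gives the upper bound on the probability.

Conversely, there are at most $(en/d)^{nd/2}$ regular graphs. One of them joins each point of $\mathbb Z/n\mathbb Z$ to its $2\lfloor d/2\rfloor$ nearest neighbours, and to its antipode if $d$ is odd. Its eigenvalue at frequency $j$ has modulus at most $2+1/|\sin(\pi j/n)|$. Its rescaled spectral measure therefore tends to $\delta_0$, which proves the lower bound for $\delta<\rho(\delta_0,\musc)$.
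\end{proof}

At the price of a weaker exponent, $Y\circ Y$ can be replaced with its mean.

\begin{Lemma}\label{typical}
Let $\kappa,K\ge1$ and $\delta>0$. There exist $c,\eps,p_0,d_0>0$ such that the following holds for $Y$ and $M$ as in Theorem \ref{thm1}. If $(M,S)$ is a deterministic profile, $S$ has row sums at most $K$, and $\sum_{i,j}|S_{ij}-\E Y_{ij}^2|\le\eps n$, then
\[
\PR\big(\rho(\mu_{M+Y},\upsilon(M,S))>\delta\big)\le e^{-cnd}.
\]
\end{Lemma}

\begin{proof}
Let $V=Y\circ Y$. Take $\ZZ,\delta'$ from Lemma \ref{tools} (iii) for $(3K,2\sqrt{2K},\delta/3)$, and let $g(z)$ solve (\ref{subord}) for $(M,S)$.

If $w,x$ have coordinates bounded by $1$, then $w^t(V-\E V)x$ is a sum of independent centred terms of size $O(1/d)$, with total variance $O(n/d)$. Use Bernstein's inequality and a union bound over $w\in\{\pm1,\pm\mathrm i\}^n$. Outside an event of probability $e^{-cnd}$, we get
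\[
\|(V-S)x\|_1\le2\eps\qquad\text{for }x=\1\text{ and }x=g(z),\ z\in\ZZ .
\]
In particular $\Tr Y^2\le2Kn$. Let $H=\{i:(V\1)_i>2K\}$. On $H$ we have $(V\1)_i\le2((V-S)\1)_i$. Hence $\sum_{i\in H}(V\1)_i\le4\eps n$, $|H|\le2\eps n$, and $\|(V^H-S)g(z)\|_1\le10\eps$.

By (\ref{lipschitz}) and Lemma \ref{tools} (ii), the Stieltjes transforms of $\upsilon(M,V^H)$ and $\upsilon(M,S)$ differ by at most $20\eps$ on $\ZZ$. For small $\eps$, parts (i) and (iii) of that lemma give $\rho(\upsilon(M,V),\upsilon(M,S))\le2\delta/3$. We conclude by Theorem \ref{thm1}.
\end{proof}

\section{Large deviations}\label{sec3}

We assume (\ref{range}) and, until Section \ref{heavy}, that $A\in\mathcal T_2(a)$. Given $\kappa\ge1$, we write
\begin{equation}\label{decomp}
X=Y+M,\qquad Y_{ij}=X_{ij}\1_{|A_{ij}|\le\kappa},\qquad M_{ij}=X_{ij}\1_{|A_{ij}|>\kappa}.
\end{equation}
For $\theta_1\in[0,a)$, the quantity $\eps_\kappa(\theta_1)=\E\big[e^{\theta_1A^2}\1_{|A|>\kappa}\big]$ tends to $0$ as $\kappa\to\infty$. For $i<j$ and all $\theta\in\R$,
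\begin{equation}\label{mgf}
\E\exp\big(\theta dY_{ij}^2+\theta_1dM_{ij}^2\big)\le\exp\big(p\Lambda(\theta)+p\,\eps_\kappa(\theta_1)\big).
\end{equation}

\subsection{Exponential equivalences}

Chernoff's inequality gives, for $\theta\in(0,a)$ and $K>0$,
\begin{align}
\PR(\Tr X^2>Kn)&\le e^{-nd(\theta K-\Lambda(\theta))/2},\label{tight}\\
\PR(\Tr M^2>Kn)&\le e^{-nd(\theta K-\eps_\kappa(\theta))/2}.\label{smallM}
\end{align}

\begin{Proposition}\label{equiv}
Let $M_*=M$ if $a<\infty$, and $M_*=0$ if $a=\infty$. For all $u,\delta>0$ and all large enough $\kappa$,
\[
\limsup_{n\to\infty}\frac1{nd}\log\PR\big(\rho(\mu_X,\upsilon(M_*,Y\circ Y))>\delta\big)\le-u .
\]
\end{Proposition}

\begin{proof}
By (\ref{tight}) we may assume that $\Tr Y^2+\Tr M^2=\Tr X^2\le Kn$, with $K=K(u)$. Given $M$, the entries of $Y$ above the diagonal are independent. With $q=\PR(|A|>\kappa)$, each is non-zero with probability at most $p(1-q)/(1-pq)\le p$.

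If $a<\infty$, we apply Theorem \ref{thm1} conditionally on $M$ and use $\log(1/p)\to\infty$. If $a=\infty$, we choose first $\theta$ and then $\kappa$ large in (\ref{smallM}). This gives $\Tr M^2\le\delta^2n/4$ outside an event of probability $e^{-und}$. We then use (\ref{rankHW}) and Theorem \ref{thm1} with no deformation.
\end{proof}

When $a<\infty$, no structure is imposed on $M$: it may contain entries of all sizes above $\kappa/\sqrt d$, in any arrangement. This is where uniformity in the deformation is needed. The only restriction on $M$ comes from the cost of short cycles.

\begin{Lemma}\label{cycles}
Assume $\log d=o(\log n)$, and fix an integer $\gamma\ge3$ and $\delta>0$. With probability at least $1-e^{-cn\log n}$ for large $n$, some set of at most $\delta n$ vertices meets every cycle of length at most $\gamma$ in the graph $(\xi_{ij})$.
\end{Lemma}

\begin{proof}
Otherwise, a maximal family of vertex-disjoint such cycles has at least $s=\lceil\delta n/\gamma\rceil$ members. The expected number of families of $s$ disjoint such cycles is at most $(\gamma d^\gamma)^s/s!=e^{-(1+o(1))s\log n}$.
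\end{proof}

\subsection{Approximation of profiles}

The matrix $Y\circ Y$ is too rough to have a small cost, so we average it. For a partition $\pi$ of $[k]$, let $\Pi$ be the orthogonal projection onto the vectors that are constant on each class. Then $S_\pi=\Pi S\Pi$ is the matrix of block averages of $S$. The next lemma plays the role of the regularity lemma in \cite{CV,A}. It needs no density assumption, because the partition is read from the solution of (\ref{subord}).

\begin{Lemma}\label{coarse}
For all $K,\delta>0$ there exists $r$ such that every profile with $m_2(\upsilon(M,S))\le K$ admits a partition $\pi$ with at most $r$ classes and $\rho(\upsilon(M,S),\upsilon(M,S_\pi))\le\delta$.
\end{Lemma}

\begin{proof}
Let $T=\max(1,8K/\delta)$ and $H=\{i:(S\1)_i>T\}$, so that $|H|\le Kk/T$. We make $H$ one class, which ensures that $(S_\pi)^H=(S^H)_\pi$. By Lemma \ref{tools} (i), it suffices to compare $S^H$ and $(S^H)_\pi$ with accuracy $\delta/2$. Both have row sums at most $T$.

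Take $\ZZ,\delta'$ from Lemma \ref{tools} (iii) for $(K,2\sqrt T,\delta/2)$, and let $g(z)$ solve (\ref{subord}) for $(M,S^H)$. Split $H^c$ into classes on which $g(z)$ and $S^Hg(z)$ vary by at most $\eps$, for all $z\in\ZZ$. These vectors have coordinates bounded by $T$, so the number of classes is bounded in terms of $T$, $\eps$ and $|\ZZ|$. Each coordinate of
\[
(S^H)_\pi g-S^Hg=\Pi S^H(\Pi g-g)+(\Pi-1)S^Hg
\]
has modulus at most $(T+1)\eps$. We conclude by (\ref{lipschitz}) and Lemma \ref{tools} (ii), with $2(T+1)\eps=\delta'$.
\end{proof}

An \emph{$N$-lift} of a loopless profile $(M,S)$ is a profile $(\tilde M,\tilde S)$ indexed by $[k]\times[N]$ of the following form. The block $(i,j)$ of $\tilde M$ is $M_{ij}\tau_{ij}$, where $\tau_{ij}=\tau_{ji}^t$ is a permutation matrix, and $\tilde S=S\otimes J_N/N$. The trivial lift $\tilde M=M\otimes I_N$ leaves $\upsilon$ unchanged.

\begin{Lemma}\label{lift}
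For all $K,\delta>0$ there exists $\gamma$ with the following property. If a loopless profile has girth larger than $\gamma$ and $m_2(\upsilon(M,S))\le K$, then all its lifts satisfy $\rho(\upsilon(\tilde M,\tilde S),\upsilon(M,S))\le\delta$. In particular, $\upsilon(M,S)$ is within $\delta$ of a symmetric measure.
\end{Lemma}

\begin{proof}
Set to zero, in $M$ and $S$, the rows and columns $i$ with $\sum_j(M_{ij}^2+S_{ij})>T$, and do the same above them in the lift. For $T=\max(1,16K/\delta)$, this moves each measure by at most $\delta/4$. So we may assume that there is no such row, and aim at accuracy $\delta/2$.

Let $\Imag z\ge6\sqrt T$, let $g$ solve (\ref{subord}) for $(M,S)$, and put $\tilde g=g\otimes\1$. Then $\tilde S\tilde g=(Sg)\otimes\1$. With $L=M+\Diag(Sg)$,
\begin{equation}\label{neumann}
(z-L)^{-1}=\sum_{j<2m}z^{-j-1}L^j+z^{-2m}L^m(z-L)^{-1}L^m .
\end{equation}
Take $\gamma=2m+1$. Each ball of radius $m$ in the graph of $M$ induces a tree, and the corresponding balls in the lift are isomorphic to it.

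On a rooted tree we can write $M=U+U^t$, where $U$ holds the entries from parents to children. The rows of $U$ have disjoint supports, so $\|U\|\le\sqrt T$. As $|(Sg)_i|\le\sqrt T$, it follows that $|L^me_i|\le(3\sqrt T)^m$. The last term of (\ref{neumann}) thus has diagonal entries of modulus at most $4^{-m}$. The same holds in the lift, and the other terms have the same diagonal entries in both graphs. Hence
\[
\|\tilde g-\Phi_z^{\tilde M,\tilde S}(\tilde g)\|_1\le2\cdot4^{-m},
\]
and Lemma \ref{tools} (ii)--(iii) gives the first claim for $m$ large.

For the second claim, take the $2$-lift in which every $\tau_{ij}$ is the transposition. Its graph is bipartite, so $\tilde M$ is conjugate to $-\tilde M$ by a diagonal matrix of signs. The Gaussian model of Theorem \ref{dyson} then shows that $\upsilon(\tilde M,\tilde S)$ is symmetric.
\end{proof}

\subsection{Large deviations for the cost}

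\begin{Proposition}\label{costbound}
Let $\lambda\in(0,1)$. Put $\theta_1=\lambda a$ if $a<\infty$, and $\theta_1=0$ if $a=\infty$. For every partition $\pi$ of $[n]$ with at most $r$ classes,
\[
\E\exp\Big(\lambda nd\,\HH\big(M_*,(Y\circ Y)_\pi\big)\Big)\le\Big(\frac2{1-\lambda}\Big)^{r^2}\exp\Big(\frac{nd}2\,\eps_\kappa(\theta_1)+d\Big).
\]
\end{Proposition}

\begin{proof}
Consider an unordered pair of classes $V,V'$, possibly equal. Let $Z$ and $Z'$ be the sums of $dY_{ij}^2$ and $dM_{ij}^2$ over the $N_0$ pairs $i<j$ joining them. Put $N=|V||V'|$ if $V\neq V'$, and $N=|V|^2/2$ otherwise. On this block, $n(Y\circ Y)_\pi$ equals $Z/(Np)$. The exponent in the statement is therefore the sum over blocks of the independent variables
\[
\lambda F+\theta_1Z',\qquad\text{where }F=Np\,h\big(Z/(Np)\big).
\]

Let $b=Np\,\eps_\kappa(\theta_1)+p(N-N_0)$, and define the measure $d\mathfrak m=e^{\theta_1Z'-b}d\PR$. Since $\Lambda\ge-1$, (\ref{mgf}) gives $\int e^{\theta Z}d\mathfrak m\le e^{Np\Lambda(\theta)}$ for all $\theta$. In particular $\mathfrak m$ has mass at most $1$. The convex function $h$ attains its minimum $0$ at $1$. Chernoff's inequality on each side of this point gives $\mathfrak m(F>s)\le2e^{-s}$ for $s>0$. Hence
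\[
\E e^{\lambda F+\theta_1Z'}=e^b\int e^{\lambda F}d\mathfrak m\le\frac{2e^b}{1-\lambda}.
\]
We multiply over the blocks, using $\sum N=n^2/2$ and $\sum(N-N_0)=n/2$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Exponential tightness.} It follows from (\ref{tight}), since the sets $\{m_2\le K\}$ are compact. The functions $I$ and $\Itree$ are lower semi-continuous by construction. For $\theta\in(0,a)$, the inequality $h(w)\ge\theta w-\Lambda(\theta)$ gives
\begin{equation}\label{coercive}
\theta\,m_2(\upsilon(M,S))\le2\HH(M,S)+\Lambda(\theta),
\end{equation}
so both are good. By \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}, it remains to estimate the probabilities of small balls.\\

\emph{Upper bound.} Let $0<u<I(\mu)$. Choose $\delta$ such that every loopless profile whose measure is within $6\delta$ of $\mu$ has cost at least $u$. Fix $\lambda\in(0,1)$, and take $K$ and $\kappa$ large.

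By (\ref{tight}), Proposition \ref{equiv} and Lemma \ref{coarse}, outside an event of probability $e^{-(u+o(1))nd}$ there is a partition $\pi$ with at most $r=r(K,\delta)$ classes such that
\[
\rho\big(\mu_X,\upsilon(M_*,(Y\circ Y)_\pi)\big)\le2\delta .
\]
If also $\rho(\mu_X,\mu)<\delta$, this profile has cost at least $u$. There are at most $r^n=e^{o(nd)}$ partitions. So Proposition \ref{costbound} gives
\[
\limsup_{n\to\infty}\frac1{nd}\log\PR(\rho(\mu_X,\mu)<\delta)\le-\lambda u+\frac12\eps_\kappa(\theta_1).
\]
Letting $\kappa\to\infty$ and then $\lambda\to1$ proves the upper bound with $I$, for every $d$ satisfying (\ref{range}).

Suppose now that $d\ll\log n$ and $0<u<\Itree(\mu)$. Choose $\delta$ and $\gamma$ such that the cost is at least $u$ for profiles within $6\delta$ of $\mu$ and of girth larger than $\gamma$. The exceptional event of Lemma \ref{cycles} is negligible at speed $nd$. Outside it, $M_*^H$ has girth larger than $\gamma$ for some $|H|\le\delta n$. Replacing $M_*$ with $M_*^H$ moves $\upsilon$ by at most $2\delta$ and does not increase the cost. The same argument then gives the upper bound with $\Itree$.\\

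\emph{Lower bound.} We use the standard inequality
\begin{equation}\label{change}
\log\PR(E)\ge-\frac{\KL(\Q|\PR)+\log2}{\Q(E)} ,
\end{equation}
where $\KL$ is the relative entropy and $\Q$ is any law for the variables $(\xi_{ij},A_{ij})$.

Fix a loopless profile $(M_0,S)$ of size $k$ and finite cost, and let $\eps>0$. Let $e_0$ be the number of edges of $M_0$, which is $0$ if $a=\infty$. Put $N=\lfloor n/k\rfloor$ and identify $kN$ of the vertices with $[k]\times[N]$. The others can be ignored by (\ref{rankHW}).

We first tilt the small entries. The functions $\Lambda_\kappa(\theta)=\E[e^{\theta A^2}\1_{|A|\le\kappa}]-1$ increase to $\Lambda$. For $w>0$ and large $\kappa$, the continuous functions $\theta\mapsto\theta w-\Lambda_\kappa(\theta)$ have compact superlevel sets. Their maxima therefore decrease to $h(w)$. At the maximizer $\theta$, the bounded function $f_w(s)=e^{\theta s^2}\1_{|s|\le\kappa}$ satisfies, for $\kappa$ large,
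\begin{equation}\label{tilt}
\E[A^2f_w(A)]=w,\qquad\E[(f_w\log f_w-f_w+1)(A)]\le h(w)+\eps .
\end{equation}
For $w=0$, the function $f_0=\1_{\{0\}}$ has the same properties. We fix $\kappa$ suitable for all the values $w=kS_{ij}$.

Given an $N$-lift $(\tilde M,\tilde S)$, define a product law $\Q_{\tilde M}$ as follows.
\begin{itemize}
\item On a pair where $\tilde M$ has a value $m\ne0$, condition on $\xi=1$ and on $A/\sqrt d$ lying between $m$ and $m+\eps\,\mathrm{sign}(m)$. By the tail assumption, this costs relative entropy $\log(1/p)+(a+o(1))m^2d$.
\item On any other pair of the block $(i,j)$, multiply the law on $\{\xi=1\}$ by $f_w(A)$ with $w=kS_{ij}$, and renormalize on $\{\xi=0\}$. By (\ref{tilt}), this costs at most $p(h(w)+\eps+O(p))$.
\end{itemize}
Summing over the pairs, we get uniformly in the lift
\begin{equation}\label{KLbound}
\KL(\Q_{\tilde M}|\PR)\le nd\big(\HH(M_0,S)+\eps+o(1)\big)+e_0N\log(1/p).
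\end{equation}

Under $\Q_{\tilde M}$ we have $X=\tilde M+Y+\Delta$, where $\Tr\Delta^2\le\eps^2k^2N$ and $Y$ consists of the entries of the second kind. These are bounded by $\kappa/\sqrt d$, are non-zero with probability $O(p)$, and satisfy $\sum|\tilde S_{uv}-\E Y_{uv}^2|=o(n)$. We apply Lemma \ref{typical} with $p$ replaced by a constant multiple of it. With probability tending to $1$, uniformly in the lift,
\begin{equation}\label{underQ}
\rho\big(\mu_X,\upsilon(\tilde M,\tilde S)\big)\le(1+\sqrt k)\eps .
\end{equation}

In cases (i) and (ii) the last term of (\ref{KLbound}) is $o(nd)$. We take the trivial lift, apply (\ref{change}) and let $\eps\to0$. Every neighbourhood of $\upsilon(M_0,S)$ then has probability at least $e^{-nd(\HH(M_0,S)+o(1))}$. This is the lower bound with $I$.

In case (iii) that term is too large, and we let $\Q$ be the average of $\Q_{\tilde M}$ over all $(N!)^{e_0}$ lifts. For large $d$, the positions of the entries larger than $\kappa/\sqrt d$ determine the lift. So these laws are mutually singular, and $\KL(\Q|\PR)$ is the average of their relative entropies minus $e_0\log N!$. Since $N\log(1/p)-\log N!\le O(N)$,
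\begin{equation}\label{mixture}
\KL(\Q|\PR)\le nd\big(\HH(M_0,S)+\eps+o(1)\big).
\end{equation}
Let $\Itree(\mu)<\infty$ and $\delta\in(0,1)$. We can choose $(M_0,S)$ with cost at most $\Itree(\mu)+\delta$, measure within $\delta$ of $\mu$, and girth as large as we wish. By (\ref{coercive}) and Lemma \ref{lift}, the measures of all its lifts are then within $2\delta$ of $\mu$. Now (\ref{change}), (\ref{underQ}) and (\ref{mixture}) give the lower bound with $\Itree$. This argument is valid for every $d$ satisfying (\ref{range}).\\

\emph{Comparison of the rate functions.} By (\ref{coercive}) and Lemma \ref{lift}, a measure with $\Itree(\mu)<\infty$ is a limit of symmetric measures, hence is symmetric. On the other hand, let $M_0$ be the adjacency matrix of a triangle. If $a<\infty$, then $I$ is finite at $\upsilon(M_0,0)=\frac13\delta_2+\frac23\delta_{-1}$.
\end{proof}

\subsection{Stretched exponential weights}\label{heavy}

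We combine the previous tools with Schatten's inequality, which is used in the same way in \cite{BC,G}.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $v=nd^{\alpha/2}$ and $\kappa_n=(\log d)^{2/\alpha}$. Write $X=Y+Z+M$, according to whether $|A_{ij}|$ lies in $[0,\kappa]$, $(\kappa,\kappa_n]$ or $(\kappa_n,\infty)$. For $\theta<a$ we have $\E[e^{\theta|A|^\alpha}\1_{|A|>\kappa_n}]=o(1/d)$. Chernoff's inequality and (\ref{schatten}) give
\begin{equation}\label{alphacost}
\PR(\HH_\alpha(M)\ge u)\le e^{-(u+o(1))v},\qquad\frac a2\,m_\alpha(\mu_M)\le\HH_\alpha(M).
\end{equation}
In particular $\mu_M$ is exponentially tight at speed $v$.\\

\emph{Exponential equivalence.} Fix $u,\delta>0$, with $\delta<1$. Choose $\kappa$ so that $\sigma^2=\E[A^2\1_{|A|\le\kappa}]\ge1-\delta^2/4$. Chernoff's inequality with parameter $\kappa_n^{-2}$, together with $e^s-1\le2s$ on $[0,1]$, gives
\[
\PR(\Tr Z^2>\delta^2n)\le\exp\big(-\delta^2nd/(4\kappa_n^2)\big),
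\]
which is negligible at speed $v$. So is the event that the graph has more than $nd$ edges.

If $\HH_\alpha(M)\le u$, removing at most $\delta n$ eigenvalues from $M$ leaves a matrix $M'$ whose norm is bounded in terms of $u,\delta,a,\alpha$. Conditionally on $(Z,M)$, when these have at most $nd$ edges, Lemma \ref{typical} applies to $Y$ and $M'$ with $S=\sigma^2J_n/n$. By Theorem \ref{dyson} and (\ref{rankHW}), $\upsilon(M',S)$ is within $2\delta$ of $\mu_M\boxplus\musc$. Thus
\[
\PR\big(\rho(\mu_X,\mu_M\boxplus\musc)>5\delta\big)\le e^{-(u+o(1))v}.
\]
As $u$ and $\delta$ are arbitrary, the two measures are exponentially equivalent. By the continuity of $\boxplus$ and \cite[Theorems 4.2.1 and 4.2.13]{DZ}, it suffices to prove the LDP for $\mu_M$ with rate $\Psi$. This function is good, since it is lower semi-continuous and at least $\frac a2m_\alpha$.\\

\emph{Upper bound.} In case (i), it follows from (\ref{alphacost}) and the definition of $\Psi$. In case (ii), at a symmetric measure, it follows from (\ref{alphacost}) and the lower semi-continuity of $m_\alpha$.

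To exclude non-symmetric measures in case (ii), suppose that $\HH_\alpha(M)\le u$. Set to zero the rows and columns with $\sum_j|M_{ij}|^\alpha>T=2u/(a\delta)$. There are at most $\delta n$ of them, and the remaining rows have squared norm at most $T^{2/\alpha}$. Take $\gamma$ from Lemma \ref{lift} for $(T^{2/\alpha},\delta)$. Since $v=o(n\log n)$, Lemma \ref{cycles} lets us reach girth larger than $\gamma$ by removing $\delta n$ further indices, outside a negligible event. Lemma \ref{lift} with $S=0$ then shows that $\mu_M$ is within $5\delta$ of a symmetric measure. Again $u$ and $\delta$ are arbitrary.\\

\emph{Lower bound.} Fix $M_0\in\Sym_k$ with zero diagonal and $e_0$ edges. We plant a lift $\tilde M$ as in the previous proof, and condition all other pairs on $\xi|A|\le\kappa_n$. Then $\rho(\mu_M,\mu_{\tilde M})\le\eps\sqrt k+o(1)$. The relative entropy is at most
\[
v\big(\HH_\alpha(M_0)+o(1)\big)+e_0N\log(1/p).
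\]
In case (i) the last term is $o(v)$, and the trivial lift gives the result.

In case (ii), averaging over the lifts reduces that term to at most $O(n)$, as in (\ref{mixture}). We take for $M_0$ a perfect matching with weights $x_1,\dots,x_{k/2}\ge0$. All its lifts have spectral measure $\nu_k=\frac1k\sum_j(\delta_{x_j}+\delta_{-x_j})$, and $\HH_\alpha(M_0)=\frac a2m_\alpha(\nu_k)$. Given a symmetric $\nu$, choose the $x_j$ to be the lower quantiles of the law of $|x|$ under $\nu$. Then $\nu_k\to\nu$ and $m_\alpha(\nu_k)\le m_\alpha(\nu)$, which completes the proof.
\end{proof}

\appendix

\section{Concentration bounds for sparse vectors}\label{appA}

The factor $\log(1/p)$ comes from the sub-Gaussian constant of a Bernoulli variable, found by Kearns and Saul \cite{KS}. We combine it with the usual decoupling argument.

\begin{Lemma}\label{conc}
Let $\kappa,T\ge1$ and $\beta\in(0,1)$. There exist $c,p_0>0$ such that the following holds for $p\le p_0$ and $d=np\ge1$, with $\ell=d\log(1/p)$. Let $y\in\R^n$ have independent coordinates with $|y_j|\le\kappa/\sqrt d$ and $\PR(y_j\ne0)\le p$. Then, for every complex vector $b$ with $|b|\le1$ and every complex matrix $\Gamma$ with $\|\Gamma\|\le1$,
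\[
\PR(|y^tb|>\beta)\le e^{-c\ell},\qquad
\PR\Big(|y|^2\le T,\ \Big|\sum_{j\ne k}\Gamma_{jk}y_jy_k\Big|>\beta\Big)\le e^{-c\ell}.
\]
\end{Lemma}

\begin{proof}
Let $L=\log(1/p)$ and $\zeta=\sqrt d\,y_j/\kappa$. If $|s|\le L/2$, then
\[
\log\E e^{s(\zeta-\E\zeta)}\le\E(e^{s\zeta}-1-s\zeta)\le\tfrac12ps^2e^{|s|}\le s^2/L .
\]
If $|s|>L/2$, the left side is at most $2|s|\le4s^2/L$. Hence, for real $b$ with $|b|\le1$,
\[
\PR\big(|(y-\E y)^tb|>s\big)\le2e^{-s^2\ell/(16\kappa^2)}.
\]
Since $|\E y|\le\kappa\sqrt p$, the first bound follows by separating real and imaginary parts. Constant prefactors are absorbed by decreasing $p_0$.

For the second bound, let $J$ be a uniform random subset of $[n]$, and let $q_J=\sum_{j\in J,k\notin J}\Gamma_{jk}y_jy_k$. The sum in the statement equals $4\E_Jq_J$. When $|y|^2\le T$, we have $|q_J|\le T$. On the event considered, it follows that $|q_J|>\beta/8$ for a proportion at least $\beta/(8T)$ of the sets $J$.

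For fixed $J$, condition on $(y_k)_{k\notin J}$ and use the first bound with accuracy $\beta/(8\sqrt T)$. This gives $\PR(|y|^2\le T,\ |q_J|>\beta/8)\le e^{-c\ell}$. Markov's inequality finishes the proof.
\end{proof}

\section{Technical tools}\label{appB}

\subsection{Inequalities for spectral measures}

The distance $\rho$ is bounded by both the Kolmogorov and the Wasserstein distances. The rank and Hoffman-Wielandt inequalities (see \cite[Appendix B]{BC}) therefore give, for $M,M'\in\Sym_n$,
\begin{equation}\label{rankHW}
\rho(\mu_M,\mu_{M'})\le\min\Big(\frac1n\rg(M-M'),\ \Big(\frac1n\Tr(M-M')^2\Big)^{1/2}\Big).
\end{equation}
Note that $\rg(M-M^H)\le2|H|$. Schatten's inequality \cite[Theorem 3.32]{Zhan} states that, for $\alpha\in(0,2]$,
\begin{equation}\label{schatten}
m_\alpha(\mu_M)\le\frac1n\sum_{i,j}|M_{ij}|^\alpha .
\end{equation}

\subsection{Stability of the subordination formula}

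Let $\sigma,\sigma'$ have coordinates in the closed lower half-plane, and let $R,R'$ be the inverses of $z-M-\Diag(\sigma)$ and $z-M-\Diag(\sigma')$. Then $R-R'=R\Diag(\sigma-\sigma')R'$. The sum of the moduli of the diagonal entries of a matrix is at most its trace norm, so
\begin{equation}\label{lipschitz}
\|\diag(R)-\diag(R')\|_1\le(\Imag z)^{-2}\|\sigma-\sigma'\|_1 .
\end{equation}

\begin{Lemma}\label{tools}
Let $(M,S)$ be a profile of size $k$.
\begin{itemize}
\item[(i)] For $M'\in\Sym_k$ and $H\subset[k]$,
\[
\rho\big(\upsilon(M,S),\upsilon(M',S^H)\big)\le\frac{\rg(M-M')+2|H|}k .
\]
\item[(ii)] If $S$ has row sums at most $T$ and $\Imag z\ge2\sqrt T$, then every $x$ with all $\Imag x_i\le0$ satisfies $\|x-g(z)\|_1\le2\|x-\Phi_z^{M,S}(x)\|_1$.
\item[(iii)] For every triple $(K,\eta,\delta)$ of positive numbers, there exist a finite set $\ZZ\subset\{\Imag z\ge\eta\}$ and $\delta'>0$ with the following property. If $m_2(\mu),m_2(\nu)\le K$ and $|G_\mu-G_\nu|\le\delta'$ on $\ZZ$, then $\rho(\mu,\nu)\le\delta$.
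\end{itemize}
\end{Lemma}

\begin{proof}
(i) Apply (\ref{rankHW}) to the Gaussian model of Theorem \ref{dyson} and let $N\to\infty$.

(ii) As $S$ is symmetric, $\|Sx\|_1\le T\|x\|_1$. By (\ref{lipschitz}), the map $\Phi_z^{M,S}$ is then $\frac14$-Lipschitz for $\|\cdot\|_1$.

(iii) The pairs $(\mu,\nu)$ with second moments at most $K$ and $\rho(\mu,\nu)\ge\delta$ form a compact set. By analytic continuation, it is covered by the open sets $\{|G_\mu(z)-G_\nu(z)|>s\}$ with $\Imag z\ge\eta$ and $s>0$. Take a finite subcover.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AEKN} J. Alt, L. Erd\H{o}s, T. Kr\"uger and Yu. Nemish. Location of the spectrum of Kronecker random matrices. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55, 2019.
\bibitem{A} F. Augeri. Large deviations of the empirical spectral measure of supercritical sparse Wigner matrices. \emph{Adv. Math.}, 2025.
\bibitem{AB} F. Augeri and A. Basak. Large deviations of the largest eigenvalue of supercritical sparse Wigner matrices. arXiv preprint, 2023.
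\bibitem{BAG} G. Ben Arous and A. Guionnet. Large deviations for Wigner's law and Voiculescu's non-commutative entropy. \emph{Probab. Theory Related Fields} 108, 1997.
\bibitem{BC} C. Bordenave and P. Caputo. A large deviation principle for Wigner matrices without Gaussian tails. \emph{Ann. Probab.} 42:2454--2496, 2014.
\bibitem{BC2} C. Bordenave and P. Caputo. Large deviations of empirical neighborhood distribution in sparse random graphs. \emph{Probab. Theory Related Fields} 163, 2015.
\bibitem{CV} S. Chatterjee and S. R. S. Varadhan. The large deviation principle for the Erd\H{o}s-R\'enyi random graph. \emph{European J. Combin.} 32, 2011.
\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.
\bibitem{GN} S. Ganguly and K. Nam. Large deviations for the largest eigenvalue of Gaussian networks with constant average degree. \emph{Probab. Theory Related Fields} 184, 2022.
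\bibitem{G} B. Groux. Asymptotic freeness for rectangular random matrices and large deviations for sample covariance matrices with sub-Gaussian tails. \emph{Electron. J. Probab.} 22, 2017.
\bibitem{Han} Y. Han. Large deviations of the spectral radius of iid subgaussian random matrices.ar\-Xiv:2610.05498, 2026.
\bibitem{HRS} J. W. Helton, R. Rashidi Far and R. Speicher. Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints. \emph{Int. Math. Res. Not.}, 2007.
\bibitem{KS} M. Kearns and L. Saul. Large deviation methods for approximate probabilistic inference. In \emph{Uncertainty in Artificial Intelligence}, 1998.
\bibitem{Sh} D. Shlyakhtenko. Random Gaussian band matrices and freeness with amalgamation. \emph{Int. Math. Res. Not.}, 1996.
\bibitem{TVW} L. V. Tran, V. H. Vu and K. Wang. Sparse random graphs: eigenvalues and eigenvectors. \emph{Random Structures Algorithms} 42, 2013.
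\bibitem{Zhan} X. Zhan. \emph{Matrix Inequalities}. Lecture Notes in Mathematics 1790, Springer, 2002.
\end{thebibliography}

\end{document}
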